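\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\p}{\partial}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\begin{center}
{\bf Subleading Inflationary Logarithms in General Nonlinear Sigma Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}

Nonlinear sigma models on de Sitter background develop powers of $\ln(a)$, as
loops of gravitons do. Their leading logarithms are known to describe
diffusion on field space. We show, for any field space metric and to all
orders in perturbation theory, that {\it every} secular logarithm of a local
observable is generated by one covariant, time independent differential
operator. We compute this operator through next-to-leading order, which sums
the first subleading logarithm at every loop order. The metric is replaced by
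its Ricci flow to a fixed scale of order $H$, and a new drift appears along the
gradient of the field space curvature. For the model of Litos, Woodard and
Yesilyurt, the leading logarithms of the background vanish beyond one loop, and
we give the first surviving logarithm at every order from three loops on. The
negative beta function of that model does not make its coupling run with time.

\section{Introduction}

The de Sitter limit of inflation has the geometry,
\begin{equation}
ds^2 = a^2 \Bigl[-d\eta^2 + d\vec{x} \!\cdot\! d\vec{x}\Bigr] \qquad , \qquad
a = -\frac1{H\eta} = e^{Ht} \; .
\end{equation}
Gravitons and massless, minimally coupled scalars are produced continually on
this background, so their loop corrections grow with time. Graviton
interactions carry derivatives, and the simplest theories which share this
feature are nonlinear sigma models. In these models the $\ell$-loop correction
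to an expectation value takes the late time form,
\begin{equation}
\kappa^{\ell} \Bigl[ \alpha_{\ell,0} N^{\ell} + \alpha_{\ell,1} N^{\ell-1} +
\ldots \Bigr] \qquad , \qquad N \equiv \ln(a) \quad , \quad
\kappa \equiv \frac{H^2}{8\pi^2} \; . \label{towers}
\end{equation}

The leading logarithms $\alpha_{\ell,0}$ have been much studied. A covariant
version of Starobinsky's stochastic formalism \cite{Star,SY} was proposed by
Tsamis and Woodard \cite{TW}. Kitamoto \cite{Kitamoto}, building on work with
Kitazawa \cite{KK1,KK2}, derived it at leading logarithm order for any field
space. Miao, Tsamis and Woodard \cite{MTW} combined a stochastic description
with a curvature-dependent renormalization group; see also \cite{WY}. Litos,
Woodard and Yesilyurt \cite{LWY} tested that combination on the curved field
space,
\begin{equation}
G_{ij} \, d\phi^i d\phi^j = dA^2 + \Bigl(1 + \frac{\lambda}{4} A\Bigr)^4 dB^2 \; .
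\label{LWYmodel}
\end{equation}
They verified the leading logarithms of $\vev{A}$ through two loops and found
the 1-loop $\beta$ and $\gamma$ functions. They left open how stochastic and
renormalization logarithms mix at higher orders, and they argued from
$\beta < 0$ that the model becomes strongly coupled at late times.

Subleading logarithms have been treated systematically for scalar {\it
potential} models \cite{GS,Mirbabayi,CGPR,MTW26,BHS}. In particular, soft de
Sitter effective theory organizes them by a Kramers-Moyal equation \cite{CGPR},
and the first correction to the diffusion term of $\phi^4$ theory has recently
been computed \cite{BHS}. We know of no corresponding result for a general
sigma model.

The purpose of this paper is to supply one. For the states and local
observables $\cO$ defined in Section 2 we show that,
\begin{equation}
\boxed{\vev{\cO(t)} \simeq \rho\Bigl( e^{N L} F_{\cO} \Bigr) \; .} \label{main1}
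\end{equation}
The symbol $\simeq$ denotes equality at each loop order, up to terms which fall
like a power of $N$ times $1/a$. The function $F_{\cO}$ on field space carries
all dependence on the observable, and the linear functional $\rho$ carries all
dependence on the state. The covariant differential operator $L$ depends on
neither, and none of the three depends on time. We then show that,
\begin{equation}
\boxed{L = \kappa \nabla^2 + \kappa^2 \Biggl\{ \Bigl[2 \ln\Bigl(\frac{\mu}{H}\Bigr)
- \frac32\Bigr] R^{ij} \nabla_i \nabla_j + \frac16 (\nabla^i R) \nabla_i \Biggr\}
+ O(\kappa^3) \; .} \label{main2}
\end{equation}
Here $\nabla_i$, $R_{ij}$ and $R$ belong to field space, and $\mu$ is the
renormalization scale. The first term is the known result \cite{TW,Kitamoto}.
The second governs $\alpha_{\ell,1}$ for all $\ell$.

Section 2 gives the Feynman rules and specifies the states. Section 3 computes
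three expectation values beyond leading logarithm order. Section 4 derives
(\ref{main1}), fixes (\ref{main2}) from the results of Section 3, and applies
both to the model (\ref{LWYmodel}). We conclude in Section 5. One integral and
two independent checks are placed in appendices.

\section{The Model}

This section fixes the Lagrangian, the propagator, the counterterms and the
class of states. We work throughout in dimensionally regulated perturbation
theory, with any smooth Riemannian metric $G_{ij}$,
\begin{equation}
\mathcal{L} = -\frac12 G_{ij}(\phi) \, \p_{\mu} \phi^i \p_{\nu} \phi^j
g^{\mu\nu} \sqrt{-g} \; . \label{Lag}
\end{equation}
Choose a point $\varphi$ and a chart with $G_{ij}(\varphi) = \delta_{ij}$. To
count loops, write $\phi = \varphi + \epsilon \xi$ and divide the action by
$\epsilon^2$. Every vertex is then $O(\epsilon)$, and each order in $\epsilon$
involves finitely many polynomial vertices. We set $\epsilon = 1$ in final
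results.

The propagator of $\xi^i$ is $\delta^{ij} i\Delta(x;x')$, where \cite{OW},
\begin{equation}
i\Delta(x;x') = \mathcal{F}(y) + k \ln(aa') \quad , \quad
y \equiv aa' H^2 \Delta x^2 \quad , \quad
k \equiv \frac{H^{D-2}}{(4\pi)^{D/2}} \frac{\Gamma(D\!-\!1)}{\Gamma(\frac{D}2)} \; .
\label{prop}
\end{equation}
Note that $k = \kappa$ for $D=4$. The function $\mathcal{F}$ is regular at
$y = 4$ and obeys,
\begin{equation}
(4y - y^2) \mathcal{F}'' + D (2 - y) \mathcal{F}' = (D\!-\!1) k \; . \label{Feqn}
\end{equation}
We need two coincidence limits,
\begin{align}
\sigma \equiv i\Delta(x;x) &= \sigma_0 + 2 k N \; , &
\sigma_0 &\equiv -k \pi \cot\Bigl(\frac{D\pi}{2}\Bigr) \; , \label{coin1} \\
g^{\mu\nu} \p_{\mu} \p'_{\nu} i\Delta(x;x') \Bigr\vert_{x'=x} &= -\Lambda \; , &
\Lambda &\equiv (D\!-\!1) k H^2 \; . \label{coin2}
\end{align}
On functions of time $\Box = -H^2 [\p_N^2 + (D\!-\!1) \p_N]$, so
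$\Box \sigma = -2\Lambda$.

We take as given the standard result that the action and composite operators
can be renormalized, order by order, with local counterterms which are
covariant in spacetime and in field space \cite{Friedan,AFM,HPS}. We include
only the structures that divergences require. The field dependent 1-loop
divergence is proportional to
${\rm tr}[\frac1{12} \Omega_{\mu\nu} \Omega^{\mu\nu} + \frac12 (E + \frac16
\mathcal{R})^2]$ \cite{Vass}. Here $\mathcal{R} = D(D\!-\!1)H^2$,
$E^i_{~j} = R^i_{~kjl} \, \p\phi^k \!\cdot\! \p\phi^l$ and
$(\Omega_{\mu\nu})^i_{~j} = R^i_{~jkl} \, \p_{\mu}\phi^k \p_{\nu}\phi^l$. Only
one 1-loop counterterm is therefore linear in the field space curvature
(compare \cite{KK1,KK2}). We normalize it as,
\begin{equation}
G_{ij} \longrightarrow G_{ij} + \zeta R_{ij} \qquad , \qquad
\zeta \equiv \Bigl(\frac{\mu}{H}\Bigr)^{D-4} \sigma_0 \; \propto \; \mathcal{R} \; .
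\label{zeta}
\end{equation}
The renormalized version of a function $F(\phi)$ is
$[F] = F - \frac12 \zeta \nabla^2 F + \ldots$, with $[1] = 1$.

Releasing an interacting theory in the free vacuum causes divergences on the
initial surface, so the state must be corrected \cite{KOW}. We do this by
evolution in complex time. Let $X = (\tau,\vec{x})$ range over $\mathbb{R}^D$,
with Euclidean norm $|X|$. Fix a smooth function $\nu(u)$ with
$0 \leq \nu' \leq \frac12$, which equals $1$ for $u \leq \frac32$ and $u/2$ for
$u \geq \frac52$. For any $\eta_0 < 0$ define the contour,
\begin{equation}
\Gamma(\eta_0) : \qquad \eta(X) = \eta_0 \, \nu\Bigl(\frac{|X|}{|\eta_0|}\Bigr)
- i \tau \; . \label{contour}
\end{equation}
The state at $t=0$ is prepared by integrating vertices over $\Gamma(-1/H)$,
ordered by $\tau$. The half $\tau < 0$ makes the ket and the half $\tau > 0$
makes the bra. For $H|X| < 3$ the vertices are those of the theory. They are
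switched off smoothly across the {\it shell} $3 \leq H|X| \leq 5$. In the shell
we also allow any other local $O(\epsilon)$ vertices, including the
counterterms needed for the switching. Finally, the free field may have any
constant mean $\bar{\xi}^i$. Evolution after $t=0$ follows the usual real time
Schwinger-Keldysh (SK) rules.

A {\it local observable} is an equal time product of local operators at fixed
physical distances, no greater than $1/H$, from $\vec{x} = 0$. Spacetime
indices refer to an orthonormal frame. Examples are $[F(\phi)]$, the stress
tensor, and correlators inside one Hubble volume.

\section{Explicit Results}

Section 4 will show that the order $\kappa^2$ part of $L$ contains two unknown
numbers, both multiplying terms linear in the curvature. Here we compute enough
to fix them. It suffices to work at first order in $h$, with $\bar{\xi} = 0$
and no counterterms, for the metric,
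\begin{equation}
G_{ij} \, d\phi^i d\phi^j = dA^2 + \Bigl[1 + h(A)\Bigr] dB^2 \qquad , \qquad
h(A) = \frac12 h_2 A^2 + \frac16 h_3 A^3 \; . \label{test}
\end{equation}
For $\cO = A$, $A^2$ or $B^2$ the first order correction is,
\begin{equation}
\delta\!\vev{\cO(x)} \simeq -\frac{i}2 \int_{\rm SK} \!\! d^Dx' \sqrt{-g'} \,
\Bigl\langle \cO(x) \; h\bigl(A(x')\bigr) \bigl(\p B(x')\bigr)^2
\Bigr\rangle_{\rm conn} + {\rm constant} \; . \label{first}
\end{equation}
The integral runs from $t' = 0$ and takes the difference of the two branches.
The constant comes from placing the vertex on $\Gamma(-1/H)$. It is constant
because the integrand depends on $x$ only through $i\Delta(x;x')$, which has a
limit as $\eta \to 0$ at fixed $x'$. Surface terms at $t'=0$ are constant for
the same reason.

\subsection{The Background}

Acting with $\Box$ on (\ref{first}) and using (\ref{coin2}) gives,
\begin{equation}
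\Box \vev{A} \simeq -\frac{\Lambda}2 \vev{h'(A)} = -\frac{\Lambda}4 h_3 \sigma \; .
\end{equation}
The homogeneous solutions are a constant and $a^{1-D}$. Hence,
\begin{equation}
\boxed{\p_N \vev{A} \simeq \frac{k h_3}{4} \Bigl[ \sigma - \frac{2k}{D\!-\!1}
\Bigr] \; .} \label{dA}
\end{equation}

\subsection{The Variances}

Both variances involve an integral which is evaluated in Appendix A,
\begin{equation}
J \equiv i \!\int_{\rm SK} \!\! d^Dx' \sqrt{-g'} \, \bigl[i\Delta(x;x')\bigr]^2
\qquad , \qquad \Lambda J \simeq \kappa^2 \bigl(2N^2 + 3N\bigr) + {\rm constant}
\; . \label{J}
\end{equation}
Here and below we drop terms which vanish at $D=4$. In $\vev{A^2}$ the two $B$
fields at the vertex contract with each other, so
$\delta\!\vev{A^2} \simeq \frac12 h_2 \Lambda J + {\rm constant}$. In
$\vev{B^2}$ the two $A$ fields do,
\begin{equation}
\delta\!\vev{B^2} \simeq -\frac{i h_2}{2} \int_{\rm SK} \!\! d^Dx' \sqrt{-g'} \,
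\sigma(x') \bigl(\p' i\Delta\bigr)^2 + {\rm constant} \; .
\end{equation}
The propagator equation implies
$(\p' i\Delta)^2 = \frac12 \Box' (i\Delta)^2 - \sigma \, i\delta^D(x\!-\!x')/\sqrt{-g}$.
Partially integrating $\Box'$ onto $\sigma(x')$ gives
$\delta\!\vev{B^2} \simeq \frac12 h_2 (\Lambda J - \sigma^2) + {\rm constant}$.
The growth rates are therefore,
\begin{equation}
\boxed{\begin{aligned}
\p_N \vev{A^2} &\simeq 2k + h_2 \kappa^2 \Bigl(2N + \frac32\Bigr) \; , \\
\p_N \vev{B^2} &\simeq 2k + h_2 \kappa^2 \Bigl(2N + \frac32\Bigr) - 2 k h_2 \sigma \; .
\end{aligned}} \label{dAB}
\end{equation}

\section{Summing the Logarithms}

We now return to a general metric and to all orders. The first step turns the
SK contour into a cylinder of length $N$. The second shows that only a random
walk propagates far along this cylinder, which gives (\ref{main1}). We then
determine $L$, relate it to the renormalization group, and specialize to
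(\ref{LWYmodel}).

Several ingredients have precedents. Complex deformations of the in-in contour
were used in \cite{HMM}, and related contours around horizons appear in
\cite{GCL,CIM}. Mirbabayi \cite{Mirbabayi} traced Markovian evolution to the
rapid decay of all but one mode in the static patch. The reduction of a sigma
model on a long cylinder to quantum mechanics is familiar from finite volume
physics \cite{Leut,HN}, and the memory kernel is that of Nakajima and Zwanzig
\cite{NZ}.

\subsection{Deforming the Contour}

Let the observable sit at time $\eta_0$. By causality the two SK branches may be
joined on any spacelike surface which contains it. We choose the $\tau = 0$
slice of $\Gamma(\eta_0)$. The full contour is then $\Gamma(-1/H)$ with a real
time fold inserted at $\tau = 0$. The usual prescription for light cone
singularities spreads this fold over a thin range of $\tau$.

This contour and $\Gamma(\eta_0)$ both have ${\rm Im}\,\eta = -\tau$, and they
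differ only for $H|X| < 3$. Interpolate linearly between their real parts.
Points with $\tau \neq \tau'$ have nonreal $\Delta \eta$. Points with
$\tau = \tau'$ are spacelike separated, because every slice has slope at most
$\frac12$. Hence $\Delta x^2$ never meets $(-\infty,0]$ for distinct points.
Also ${\rm Re}\,\eta < 0$, so $|\arg y| < 2\pi$. By (\ref{Feqn}), and
regularity at $y=4$, the function $\mathcal{F}$ is analytic in this sector.
Cauchy's theorem therefore allows us to integrate every vertex over
$\Gamma(\eta_0)$.

On $\Gamma(\eta_0)$ we have ${\rm Re}\,\Delta x^2 \geq \frac34 |X - X'|^2$. The
propagator is singular only at coincidence, as in a Euclidean theory. Define,
\begin{equation}
s(X) \equiv -\ln\bigl(-H \, {\rm Re}\,\eta(X)\bigr) \; .
\end{equation}
The observable lies at $s = N$ and the shell lies within $-1 < s < 0$. For
$s \leq N-1$ the contour is the cone $\eta = -\frac12 |X| - i\tau$, on which de
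Sitter dilatations act as translations of $s$. We express all derivatives as
derivatives along the contour. The region $0 \leq s \leq N-1$ is then a cylinder
with compact cross section $S^{D-1}$ and smooth, translation invariant
vertices.

For $s' \geq s + 1$ the magnitude of $y$ is of order $e^{s'-s}$. Equation
(\ref{Feqn}) gives $\mathcal{F} = -k \ln(y) + {\rm constant} + O(1/y)$ at large
$y$, for $D$ near 4. Moreover
$\Delta x^2 = (\vec{x}^{\,2} - \eta^2) [1 + O(e^{s-s'})]$. Substituting in
(\ref{prop}) yields,
\begin{equation}
i\Delta(X;X') = 2k \bigl[s + \theta(X)\bigr] + O\bigl(e^{s-s'}\bigr) \; ,
\label{asym}
\end{equation}
where $\theta$ is a smooth function of the direction of $X$. Derivatives of the
remainder along the cylinder obey the same bound. We extend $\theta$ to
$s > N-1$ as any smooth function of $X/\eta_0$.

\subsection{Exponentiation}

The first term of (\ref{asym}) can be produced by a random walk. For
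$s \geq -2$ let $W^i(s)$ be Gaussian, with mean $\bar{\xi}^i$ and covariance
$2k \delta^{ij} \min(s,s')$. We only average polynomials, using Wick's theorem,
so the sign of the initial variance is immaterial. The increments of $W$ are
independent. Averaging over an increment of length $t$ acts on polynomials as
$e^{t L_0}$, where $L_0 \equiv k \delta^{ij} \p_i \p_j$.

Next define a smooth field on the contour,
\begin{equation}
b(X) \equiv \int_0^1 \!\! dv \, w(X;v) \, W(s \!-\! v) \quad , \quad
\int_0^1 \!\! dv \, w = 1 \quad , \quad \int_0^1 \!\! dv \, v \, w = -\theta(X) \; .
\end{equation}
Here $w = w_0(v) + \theta(X) w_1(v)$, with $w_0$ and $w_1$ smooth and supported
in $(0,1)$. For $s' \geq s+1$ the covariance of $b$ is exactly
$2k[s + \theta(X)]$. Write $\xi = b + \chi$, where $\chi$ is an independent
Gaussian field whose propagator $\Delta_{\chi}$ is $i\Delta$ minus the
covariance of $b$. This is an identity for Wick contractions, and
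$\Delta_{\chi}$ has three properties:
\begin{itemize}
\item It has the same coincidence singularities as $i\Delta$.
\item It is invariant under a common dilatation of $X$, $X'$ and $\eta_0$,
because both covariances shift by the same constant.
\item It and its derivatives fall like $e^{-|s-s'|}$, by (\ref{asym}).
\end{itemize}

Let $\mathcal{A}_{\cO}(N)$ be the sum of all diagrams for $\cO$, including
disconnected ones. Perform the $\chi$ contractions first. Then mark the
following parts of $[-2,N]$: the window $[s-1,s]$ of each vertex, the interval
spanned by each $\chi$ line, and the two ends $[-2,0]$ and $[N-1,N]$. Call each
connected component of the marked set a {\it block}. Different blocks share no
$\chi$ line, and each depends on $W$ only within its own interval. The average
over $W$, and the sum over diagrams with its symmetry factors, therefore
factorize into the following pieces:
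\begin{itemize}
\item A gap of length $t$ between blocks gives $e^{t L_0}$.
\item The sum of interior blocks of length $t$ gives an operator
$\Sigma(t) = O(\epsilon)$. Its action on a polynomial $P$ is the average of the
block times $P(W(s+t))$, as a function of $W(s)$. It is independent of the
starting point $s$.
\item The first block gives a linear functional $\omega(t)$. It alone depends on
the state.
\item The last block gives a polynomial $M_{\cO}(t)$. It alone depends on $\cO$.
\end{itemize}
By dilatation invariance none of these depends on $N$.

In a block with $n$ vertices, all but $n+3$ units of length must be spanned by
$\chi$ lines. Moments of $W$ and integrals over positions supply only powers of
$t$. Short distance singularities are defined by continuation in $D$, which
involves finitely many derivatives of the long lines and so preserves their
decay. At each order, $\Sigma$, $\omega$ and $M_{\cO}$ thus fall like a power of
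$t$ times $e^{-t}$. For the same reason, terms in which one block covers all of
$[-2,N]$ are $\simeq 0$.

The remaining terms are convolutions of total length $N+2$. Denoting Laplace
transforms by a tilde, their sum has the transform,
\begin{equation}
\widetilde{\omega}(z) \Bigl[ z - L_0 - \widetilde{\Sigma}(z) \Bigr]^{-1}
\widetilde{M}_{\cO}(z) \; . \label{Laplace}
\end{equation}
The three transforms are analytic for ${\rm Re}\,z > -1$. On a polynomial,
$(z - L_0)^{-1} = \sum_n L_0^n/z^{n+1}$ is a finite sum. At each order the only
singularity of (\ref{Laplace}) in this half plane is therefore a pole at $z=0$.
The residue of $e^{z(N+2)}$ times (\ref{Laplace}) gives $\mathcal{A}_{\cO}$, up
to terms $\simeq 0$.

To evaluate the residue, define $L_*$ and $Q(z)$ by,
\begin{equation}
L_* = L_0 + \int_0^{\infty} \!\!\! dt \, \Sigma(t) \, e^{-t L_*} \quad , \quad
Q(z) \equiv \int_0^{\infty} \!\!\! dt \, \Sigma(t) \int_0^t \!\! dt' \,
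e^{-z t'} e^{-(t-t') L_*} \; . \label{Lstar}
\end{equation}
The first equation is solved by iteration in $\epsilon$. The integrals converge
because $L_0$ lowers degrees, so that $e^{-t L_*} P$ is polynomial in $t$ at each
order. Doing the $t'$ integral shows that,
\begin{equation}
z - L_0 - \widetilde{\Sigma}(z) = \bigl[1 + Q(z)\bigr] (z - L_*) \; .
\end{equation}
Since $Q = O(\epsilon)$ is analytic at $z=0$, we may expand
$e^{2z} \widetilde{\omega} = \sum_n \omega_n z^n$ and
$[1 + Q]^{-1} \widetilde{M}_{\cO} = \sum_n M_n z^n$. The residue of
$z^n e^{zN} (z - L_*)^{-1}$ is $L_*^n e^{N L_*}$. Hence,
\begin{equation}
\mathcal{A}_{\cO}(N) \simeq \omega_* \, e^{N L_*} M_*[\cO] \quad , \quad
\omega_* \equiv \sum_n \omega_n L_*^n \quad , \quad
M_*[\cO] \equiv \sum_n L_*^n M_n \; .
\end{equation}

For $\cO = F(\phi)$ the map $\mathcal{Z} : F \mapsto M_*[F]$ is a Gaussian
smearing plus $O(\epsilon)$, so it is invertible. The norm $\mathcal{A}_1$ of the
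state is independent of $N$, by unitarity. We obtain (\ref{main1}) on setting,
\begin{equation}
L \equiv \mathcal{Z}^{-1} L_* \mathcal{Z} \quad , \quad
\rho \equiv \frac{\omega_* \mathcal{Z}}{\mathcal{A}_1} \quad , \quad
F_{\cO} \equiv \mathcal{Z}^{-1} M_*[\cO] \; .
\end{equation}
In particular, every allowed state obeys,
\begin{equation}
\p_N \vev{F(\phi)} \simeq \vev{(L F)(\phi)} \; . \label{FP}
\end{equation}

At zeroth order $\rho(P)$ is a Gaussian smearing of $P$, evaluated at
$\bar{\xi}$. The map from $P$ to $\rho(P)$, viewed as a function of $\bar{\xi}$,
is therefore invertible. It follows that (\ref{FP}) determines $L$ uniquely,
that $F_{\cO}$ is unique, and that $L 1 = 0$.

The argument applies equally with $[F]$ in place of $F$. Its bounds are uniform
on a small circle around $D=4$. When a renormalized expectation value is finite,
the poles must therefore cancel separately in the part which is polynomial in
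$N$. Invertibility then makes the renormalized $L$ and $F_{\cO}$ finite.

\subsection{The Generator}

A change of chart, including a displacement of the base point by
$O(\epsilon)$, takes the form $\xi \to O\xi + {\rm constant} + \epsilon g(\xi)$,
with $O$ orthogonal. The affine part is a symmetry of the free action and only
changes $\bar{\xi}$. The rest can be carried out as a change of variables on the
contour, with $g$ switched off across the shell. Its Jacobian is unity in
dimensional regularization. The outcome is the Lagrangian in the new chart with
different shell vertices, which is another allowed state. By uniqueness, $L$ and
$F_{\cO}$ are independent of the chart.

Now use normal coordinates at $\varphi$. Each order of $(LF)(\varphi)$ is a
finite sum of complete contractions of covariant derivatives of $F$ and of the
Riemann tensor. A contraction with $2p$ derivatives, counting two for each
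curvature, arises at $p$ loops. On dimensional grounds it carries $k^p$. Terms
with undifferentiated $F$ are excluded by $L1 = 0$. With the Ricci and Bianchi
identities this leaves $\nabla^2$ for $p=1$, and for $p=2$,
\begin{equation}
\nabla^2 \nabla^2 \quad , \quad R \, \nabla^2 \quad , \quad
R^{ij} \nabla_i \nabla_j \quad , \quad (\nabla^i R) \nabla_i \; .
\end{equation}
The coefficients do not depend on the metric. Take field space to be a product
with a flat line, and let $F$ depend only on that line. The corresponding field
is free, so $LF = k F''$ exactly. This fixes the $p=1$ term and excludes the
first two $p=2$ terms. Before renormalization we therefore have,
\begin{equation}
L = k \nabla^2 + k^2 \Bigl[ c_1 R^{ij} \nabla_i \nabla_j + c_2 (\nabla^i R)
\nabla_i \Bigr] + O(k^3) \; . \label{ansatz}
\end{equation}

For the metric (\ref{test}), at first order in $h$,
\begin{equation}
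\nabla^2 = \p_A^2 + \frac{h'}{2} \p_A + (1 - h) \p_B^2 \quad , \quad
R_{ij} = -\frac{h''}{2} \delta_{ij} \quad , \quad R = -h'' \; .
\end{equation}
Terms with $p \geq 3$ have too many derivatives to contribute for cubic $h$ and
quadratic $F$. Hence,
\begin{align}
\vev{L A} &= \tfrac14 k h_3 \sigma - k^2 c_2 h_3 \; , \\
\vev{L A^2} &= 2k + k h_2 \sigma - k^2 c_1 h_2 \; , \\
\vev{L B^2} &= 2k - k h_2 \sigma - k^2 c_1 h_2 \; .
\end{align}
Equation (\ref{FP}) equates these with (\ref{dA}) and (\ref{dAB}), which gives,
\begin{equation}
\boxed{c_1 = -\pi \cot\Bigl(\frac{D\pi}{2}\Bigr) - \frac32 + O(D\!-\!4)
\qquad , \qquad c_2 = \frac1{2(D\!-\!1)} \; .} \label{c12}
\end{equation}
All factors of $N$ cancel, and $A^2$ and $B^2$ give the same $c_1$, as they must.
Appendix B confirms both numbers by different methods.

It remains to renormalize. By the contracted Bianchi identity, (\ref{zeta})
changes $\nabla^2$ by $-\zeta R^{ij} \nabla_i \nabla_j$. This replaces $c_1$ by,
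\begin{equation}
c \equiv \lim_{D \to 4} \Bigl(c_1 - \frac{\zeta}{k}\Bigr) =
2 \ln\Bigl(\frac{\mu}{H}\Bigr) - \frac32 \; .
\end{equation}
Counterterms quadratic in the curvature first enter at $p=3$. The only 2-loop
counterterm which could enter at $p=2$ is a potential proportional to $R(\phi)$.
It would shift $c_2$, and it is not required because $c_2$ is finite. Passing
from $F$ to $[F]$ conjugates $L$ by $1 - \frac12 \zeta \nabla^2 + O(k^2)$, which
has no effect before order $k^3$. This establishes (\ref{main2}).

Write $L = \kappa \nabla^2 + \kappa^2 L_2 + \ldots$ and $T \equiv \kappa N$. If
$\bar{\xi} = 0$ and the shell vertices respect loop counting, then
$\rho(F) = F(\varphi) + \kappa \rho_1(F) + \ldots$ The first two series of
(\ref{towers}) are summed by,
\begin{equation}
\vev{[F]} \simeq \Bigl[ e^{T \nabla^2} F + \kappa \! \int_0^T \!\! dT' \,
e^{T' \nabla^2} L_2 \, e^{(T-T') \nabla^2} F \Bigr](\varphi) +
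\kappa \rho_1\bigl(e^{T \nabla^2} F\bigr) + O(\kappa^2) \; , \label{NLL}
\end{equation}
where the error is at fixed $T$.

\subsection{Curvature-Dependent Renormalization Group}

From (\ref{zeta}) we have $\p \zeta/\p \ln(\mu) = -2\kappa$ at $D=4$. Holding the
bare metric fixed gives a Ricci flow, as in two dimensions \cite{Friedan},
\begin{equation}
\mu \frac{d G_{ij}}{d\mu} = 2\kappa R_{ij} + O(\kappa^2) \; . \label{flow}
\end{equation}

This contains the 1-loop functions of \cite{LWY}. The renormalized coordinates
are $[\phi^i] = \phi^i + \frac12 \zeta \Gamma^i$, with
$\Gamma^i \equiv G^{jk} \Gamma^i_{~jk}$. In terms of them the counterterm is
$\delta G_{ij} = \zeta (R_{ij} - \nabla_{(i} \Gamma_{j)})$. For
$dA^2 + f^2 dB^2$ with $f = (1 + \frac{\lambda}{4} A)^2$ this reads,
\begin{equation}
\delta G_{AA} = -\zeta \frac{f^{\prime 2}}{f^2} = -\frac{\zeta \lambda^2}{4} + \ldots
\quad , \quad \delta G_{BB} = \zeta \bigl(f^{\prime 2} - f f''\bigr) =
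\frac{\zeta \lambda^2}{8} + \frac{\zeta \lambda^3}{16} A + \ldots
\end{equation}
The three coefficients are $Z_A - 1$, $Z_B - 1$ and $\delta \lambda$. With
$\gamma \equiv \p \ln(Z)/\p \ln(\mu^2)$ and
$\beta \equiv \p \delta\lambda/\p \ln(\mu)$ we find,
\begin{equation}
\gamma_A = \frac{\lambda^2 H^2}{32\pi^2} \quad , \quad
\gamma_B = -\frac{\lambda^2 H^2}{64\pi^2} \quad , \quad
\beta = -\frac{\lambda^3 H^2}{64\pi^2} \; .
\end{equation}
All three agree with the diagrammatic results of \cite{LWY}.

The flow (\ref{flow}) cancels the explicit $\mu$ dependence of (\ref{main2}).
Let $\overline{G}_{ij}$ be the running metric at $\mu = e^{3/4} H$. Then,
\begin{equation}
\boxed{L = \kappa \overline{\nabla}^2 + \frac{\kappa^2}{6} (\nabla^i R) \nabla_i
+ O(\kappa^3) \; .} \label{Lbar}
\end{equation}
To this order $L$ is symmetric with respect to the measure
$\overline{G}^{1/2} e^{\kappa R/6}$, which is therefore stationary. The
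coefficient $\frac16$ does not depend on the finite part of $\zeta$.

It was suggested in \cite{LWY} that one should improve the stochastic formalism
with the renormalization group and add no further running. Equation
(\ref{Lbar}) makes this precise. The whole metric must be improved, the scale is
constant, and there is a finite drift which the improvement does not supply.

For local observables no further running with $a(t)$ occurs. The renormalized
coincident propagator $\sigma - \zeta = 2\kappa \ln(\mu a/H)$ does tie $\mu$ to
$a$. However, its $\ln(a)$ is the variance of the random walk, which $e^{NL}$
already includes. A homogeneous field space shows this sharply. If $\cO$ is
invariant under the isometries then $F_{\cO}$ is constant, so $\vev{\cO}$ has
{\it no secular logarithms at any order}. Yet the flow (\ref{flow}) is nonzero,
with opposite signs for spheres and hyperbolic spaces. For the stress tensor of
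the sphere model with many fields, this absence was found in \cite{KK2}.

\subsection{The Two Field Model}

For the metric (\ref{LWYmodel}) define $r \equiv A + 4/\lambda$, with initial
value $r_0 = 4/\lambda$. Then $R = -4/r^2$ and $R_{ij} = \frac12 R G_{ij}$. On
functions of $r$,
\begin{equation}
\nabla^2 = \p_r^2 + \frac{2}{r} \p_r \qquad , \qquad
L_2 = -\frac{2c}{r^2} \nabla^2 + \frac{4}{3 r^3} \p_r \; .
\end{equation}
The first operator is the radial Laplacian of three flat dimensions. Because
$\nabla^2 r = 2/r$ and $\nabla^2 r^{-1} = 0$, the leading logarithm series
terminates,
\begin{equation}
\vev{[A]}_{\rm leading} = \frac{2T}{r_0} = \frac{\lambda H^2 \ln(a)}{16\pi^2} \; .
\label{ALL}
\end{equation}
The cancellation among eight 2-loop diagrams found in \cite{LWY} thus recurs at
every higher order. Beyond one loop the subleading logarithms are the largest
terms present.

To find them we use,
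\begin{align}
L_2 \, r &= \Bigl(\frac43 - 4c\Bigr) \frac1{r^3} \; , &
(\nabla^2)^n \frac1{r^3} &= \frac{(2n\!+\!1)!}{r^{2n+3}} \; , \\
L_2 \, \frac{2}{r} &= -\frac{8}{3 r^5} \; , &
(\nabla^2)^n \frac1{r^5} &= \frac{(2n\!+\!3)!}{6 \, r^{2n+5}} \; .
\end{align}
For $n \geq 2$ the order $\kappa^{n+1}$ part of $L^n r$ has just two
contributions,
\begin{equation}
(\nabla^2)^{n-1} L_2 \, r + (\nabla^2)^{n-2} L_2 \, \frac{2}{r} =
\Bigl(\frac89 - 4c\Bigr) \frac{(2n\!-\!1)!}{r^{2n+1}} \; .
\end{equation}
The state dependent term in (\ref{NLL}) is $\kappa \rho_1(r + 2T/r)$, which stops
at two loops. For every $\ell \geq 3$ we therefore have the state independent
result,
\begin{equation}
\boxed{\vev{[A]}_{\ell} = \frac{(2\ell\!-\!3)!}{(\ell\!-\!1)!}
\Bigl(\frac{\lambda}{4}\Bigr)^{2\ell-1} \Bigl(\frac{H^2}{8\pi^2}\Bigr)^{\ell}
\Bigl[\frac{62}{9} - 8 \ln\Bigl(\frac{\mu}{H}\Bigr)\Bigr] \ln^{\ell-1}(a) +
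O\bigl(\ln^{\ell-2}(a)\bigr) \; .} \label{ANLL}
\end{equation}
It refers to the covariant subtraction scheme of Section 2.

Everything so far holds order by order. To go further we adopt the usual
stochastic prescription of reading $e^{T \nabla^2}$ as a true diffusion, which
perturbation theory alone cannot justify. Then $r$ is the length of a Gaussian
3-vector whose mean has length $r_0$ and whose components have variance $2T$.
With $q^2 \equiv r_0^2/4T = 32\pi^2/(\lambda^2 H^2 N)$, Gaussian integration
gives,
\begin{align}
\vev{r} &= r_0 \Biggl[ \Bigl(1 + \frac1{2q^2}\Bigr) {\rm erf}(q) +
\frac{e^{-q^2}}{\sqrt{\pi} \, q} \Biggr] \; , \\
\vev{\tfrac12 \kappa |R|} &= \frac1{N} \int_0^1 \!\! dv \, e^{-q^2 (1 - v^2)}
\; \leq \; \min\Bigl( \frac1{N} \, , \frac{\lambda^2 H^2}{32\pi^2} \Bigr) \; .
\label{coupling}
\end{align}
The bound follows from $1 - v^2 \geq 1 - v \geq 0$. Expression (\ref{coupling})
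is the mean of the local loop counting parameter. It never exceeds twice its
initial value, and it eventually falls like $1/\ln(a)$. Replacing $\mu/\mu_0$ by
$a$ in the running coupling of \cite{LWY} would instead give a pole at $q=1$.

\section{Conclusion}

We have shown that the secular logarithms of local observables in any nonlinear
sigma model exponentiate to all orders (\ref{main1}). Covariance reduces the
first correction to the generator to two numbers, which one vertex suffices to
compute. The result (\ref{main2}) extends the leading logarithm resummation of
\cite{TW,Kitamoto} to the next series of logarithms. It also shows how
stochastic and renormalization effects combine: the renormalization group sets
the metric at a scale near $H$, and all secular growth comes from motion over
field space. For the model (\ref{LWYmodel}) we obtained the largest logarithm of
the background at every order from three loops on (\ref{ANLL}).

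These results have definite limits. The derivation is perturbative and relies
on the dilatation symmetry of exact de Sitter. It covers the corrected initial
states of Section 2, not a state released abruptly from the free vacuum. It does
not treat separations which grow beyond the Hubble length, so it makes no claim
about the mode functions and exchange potentials of \cite{MTW}. In the model
(\ref{LWYmodel}) the curvature expansion also fails within a distance of order
$H$ from $A = -4/\lambda$, and observables dominated by that region need more
information. Of these limits, large separations seem the most approachable,
because the cylinder should then be replaced by a branching one.

\appendix

\section{The Integral of the Squared Propagator}

This appendix derives (\ref{J}). The constant in the propagator matters, so we
start from the expansion which corresponds to (\ref{coin1}) \cite{OW},
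\begin{equation}
\mathcal{F}(y) = \sigma_0 + \frac{H^{D-2}}{(4\pi)^{D/2}} \Biggl\{
\Gamma\Bigl(\frac{D}2 \!-\! 1\Bigr) \Bigl(\frac4{y}\Bigr)^{\frac{D}2 - 1} +
\frac{\Gamma(\frac{D}2 \!+\! 1)}{\frac{D}2 \!-\! 2}
\Bigl(\frac4{y}\Bigr)^{\frac{D}2 - 2} + \ldots \Biggr\} \; .
\end{equation}
The omitted series vanishes at $y=0$ and also for $D=4$. The poles cancel,
leaving $\kappa [\psi(2) - \psi(3)] = -\frac12 \kappa$, so that in $D=4$,
\begin{equation}
i\Delta = \kappa \Bigl[\frac{2}{y} - U\Bigr] \qquad , \qquad
U \equiv \ln\Bigl(\frac14 H^2 \Delta x^2\Bigr) + \frac12 \; .
\end{equation}
Only the most singular term of the square needs regularization,
\begin{equation}
(i\Delta)^2 = \frac{\rm constant}{y^{D-2}} - \frac{4\kappa^2 (U + 2N)}{y} +
\frac{8\kappa^2 N}{y} + \kappa^2 U^2 + O(D\!-\!4) \; . \label{square}
\end{equation}
The first two terms are dilatation invariant. After the spatial integration,
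and including the measure, they fall at early times like $|\eta'|^{1-D}$ and
$\ln|\eta'|/\eta^{\prime 2}$. Their time integrals converge, so they contribute
only constants to $J$.

For the other two terms, the difference of the SK branches turns
$1/\Delta x^2$ into $-2\pi i \delta(\Delta x^2)$ and $U^2$ into
$4\pi i \, {\rm Re}\,U$ inside the past light cone. Using
$\int_0^1 dv \, v^2 \ln(1 - v^2) = \frac23 \ln(2) - \frac89$ we find,
\begin{equation}
i \! \int_{\rm SK} \! \frac{d^3x'}{\Delta x^2} = 4\pi^2 \Delta\eta \quad , \quad
i \! \int_{\rm SK} \!\! d^3x' \, U^2 = -\frac{16\pi^2}{3} \Delta\eta^3
\Bigl[2 \ln(H \Delta\eta) - \frac{13}{6}\Bigr] \; .
\end{equation}
With $u \equiv a/a'$ the third and fourth terms of (\ref{square}) give,
\begin{align}
J_3 &= \frac{4\kappa N}{H^2} \int_1^a \!\! du \, \frac{u - 1}{u^3} \simeq
\frac{2\kappa N}{H^2} \; , \\
J_4 &= -\frac{2\kappa}{3H^2} \int_1^a \! \frac{du}{u} \Bigl(1 - \frac1{u}\Bigr)^3
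\Bigl[2\ln(u - 1) - 2N - \frac{13}{6}\Bigr] \nonumber \\
&\simeq -\frac{2\kappa}{3H^2} \Bigl[N^2 - \Bigl(2N + \frac{13}{6}\Bigr)
\Bigl(N - \frac{11}{6}\Bigr)\Bigr] + {\rm constant} \; .
\end{align}
The sum is $H^2 J \simeq \kappa (\frac23 N^2 + N) + {\rm constant}$. Multiplying
by $\Lambda/H^2 = 3\kappa$ gives (\ref{J}).

\section{Two Checks}

This appendix tests (\ref{c12}) without using the SK integrals of Section 3.
Both checks rely on the coincident propagator for mass
$m^2 = H^2 \delta (D\!-\!1\!-\!\delta)$ \cite{CR},
\begin{equation}
i\Delta_m(x;x) = \frac{H^{D-2}}{(4\pi)^{D/2}}
\frac{\Gamma(\delta) \Gamma(D\!-\!1\!-\!\delta) \Gamma(1\!-\!\frac{D}2)}{
\Gamma(\frac{D}2\!-\!\delta) \Gamma(1\!-\!\frac{D}2\!+\!\delta)} =
\frac{k}{\delta} + k C + O(\delta) \; , \label{massive}
\end{equation}
where $C \equiv -\pi \cot(\frac{D\pi}{2}) + \psi(1) - \psi(D\!-\!1)$.

First let field space be an $n$-sphere of bare radius $v$, and take
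$n \to \infty$ at fixed $n/v^2$. The embedding coordinates become free fields
which decay like $a^{-\delta}$. Their mass is fixed by the constraint
$v^2 = n \, i\Delta_m(x;x)$, which gives,
\begin{equation}
\delta = \frac{kn}{v^2} + C \Bigl(\frac{kn}{v^2}\Bigr)^2 + \ldots
\end{equation}
These coordinates have $\nabla^2 = -n/v^2$, and $R_{ij} \to n G_{ij}/v^2$.
Expression (\ref{ansatz}) predicts the same decay rate provided $c_1 = C$. Since
$\psi(1) - \psi(3) = -\frac32$, this agrees with (\ref{c12}).

Next consider the model (\ref{test}) on Euclidean de Sitter space, whose volume
is $1/\Lambda$. As in \cite{Raj} we integrate over the constant modes exactly.
The remaining modes have $\vev{(\p B)^2} = -\Lambda$ and coincident propagator,
\begin{equation}
\sigma_S = \lim_{m \to 0} \Bigl[ i\Delta_m(x;x) - \frac{\Lambda}{m^2} \Bigr] =
k \Bigl[C - \frac1{D\!-\!1}\Bigr] \; .
\end{equation}
At first order, integrating out $B$ gives the weight $1 + \frac12 \bar{h}$,
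where $\bar{h}$ is the spacetime average of $h(A(x'))$. At fixed $A(x) = A$, the
difference $A(x') - A$ is Gaussian, with zero mean and average variance
$2\sigma_S$. The distribution of $A(x)$ is therefore proportional to
$1 + \frac12 h + \frac12 \sigma_S h''$. The stationary measure of (\ref{ansatz})
is,
\begin{equation}
\sqrt{G} \, \Bigl[1 - \frac{k}{2} (c_1 - 2c_2) R\Bigr] =
1 + \frac{h}{2} + \frac{k}{2} (c_1 - 2c_2) h'' \; .
\end{equation}
With $c_1 = C$, the two agree precisely when $c_2 = 1/[2(D\!-\!1)]$, as found in
(\ref{c12}).

\end{document}
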